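\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ca}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dLH}{d_{C\text{-}LH}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Lipschitz homotopy stability]{A short proof of Lipschitz homotopy stability for limits of manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yamaguchi and Zhang on the quantitative Lipschitz homotopy stability of Gromov--Hausdorff limits of manifolds with boundary. Small balls are contracted by running explicit gradient flows for a short time and recentering, and the homotopy equivalences are obtained by composing these contractions. Convex neighborhoods, nerves and the infinitesimal structure of the limit spaces are not needed.
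\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix $n\ge2$, $\kappa,\nu\in\R$, $\lambda\ge0$ and $d>0$. We write $\ca M=\ca M(n,\kappa,\nu,\lambda,d)$ for the family of compact connected Riemannian $n$-manifolds $M$ with nonempty boundary for which
\[
K_M\ge\kappa,\qquad K_{\pa M}\ge\nu,\qquad \Pi_{\pa M}\ge-\lambda,\qquad \diam M\le d .
\]
Here $K$ is the sectional curvature and $\Pi$ is the second fundamental form, which is nonnegative for a convex boundary. The second condition is void if $n=2$. The Gromov--Hausdorff closure $\ol{\ca M}$ is compact by the work of Wong \cite{Wong}, and its members were studied by Yamaguchi and Zhang in \cite{YZ0,YZ1,YZ2}. For $1\le m\le n$ and $v>0$ put
\[
\ol{\ca M}(m,v):=\{N\in\ol{\ca M}\mid \dim N=m,\ \ca H^m(N)\ge v\},
\]
where $\dim$ is the topological dimension. These spaces need not have a lower curvature bound, and nearby ones need not be homeomorphic. Our aim is a short proof of the stability theorem of \cite{YZ2}, which says that nearby ones are Lipschitz homotopy equivalent with uniform constants.

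\head{Lipschitz homotopy stability.}
Following \cite{FMY}, for metric spaces $X,X'$ we define $\dLH(X,X')$ to be the infimum of those $\e>0$ for which there are $C$-Lipschitz $\e$-approximations $f:X\to X'$ and $g:X'\to X$, a $C$-Lipschitz homotopy $X\times[0,\e]\to X$ from $g\circ f$ to $\id_X$, and a $C$-Lipschitz homotopy $X'\times[0,\e]\to X'$ from $f\circ g$ to $\id_{X'}$. Products with an interval carry the $L_1$-distance.

\begin{thm}[{\cite[Theorem 1.9]{YZ2}}]\label{thm:main}
There is a constant $C>1$, depending only on $n,\kappa,\nu,\lambda,d,m,v$, such that
\[
\dLH(N,N')<C\,d_{GH}(N,N')
\]
whenever $N,N'\in\ol{\ca M}(m,v)$ and $0<d_{GH}(N,N')<C^{-1}$.
\end{thm}

If $d_{GH}(N,N')=0$, the spaces are isometric and both sides vanish. Since $\ol{\ca M}(m,v)$ is totally bounded, the finiteness theorem of \cite{YZ2} follows at once.

\begin{cor}
For every $\e>0$, the family $\ol{\ca M}(m,v)$ splits into finitely many parts such that $\dLH(N,N')<\e$ for all $N,N'$ in the same part.
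\end{cor}

\head{Earlier work.}
Petersen \cite{Peter} derived homotopy stability from uniform local contractibility. For noncollapsed Alexandrov spaces, Lipschitz homotopy stability is due to Mitsuishi and Yamaguchi \cite{MY}, and its quantitative form to Fujioka, Mitsuishi and Yamaguchi \cite{FMY}. The latter paper has two main ingredients. The first, \cite[Theorem 3.1]{FMY}, places each small ball in a Lipschitz contractible convex domain; it rests on a blow-up construction from \cite{PP} and a further argument near the center of the domain. The second, \cite[Theorem 1.3]{FMY}, is a Lipschitz version of Petersen's theorem, proved by means of polyhedra.

The proof of Theorem \ref{thm:main} in \cite{YZ2} uses both. It also refines the convex domains and analyzes the projection of their gradient flows to $N$, in order to keep the projected flow inside the domain. This relies on the infinitesimal theory of \cite{YZ1}. Recently Lebedeva \cite{Leb} proved bi-Lipschitz stability for Alexandrov spaces. That is a much deeper result, and it has no analogue in $\ol{\ca M}(m,v)$.

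\head{Outline of the proof.}
We only ask that a small ball contract inside a larger ball, as in Petersen's original condition. This property passes to Lipschitz retracts, and it can be proved directly. There are three steps.
\begin{enumerate}
\item $N$ is a Lipschitz retract of an Alexandrov space $Y$ with a lower volume bound.
\item Near any $r$-ball of $Y$ there is an explicit strictly concave function, whose gradient flow shrinks the ball by a definite factor in time $r$. We stop the flow, move the center, and repeat. The times form a geometric series, so the ball becomes a point in time $O(r)$. We never need the function to have a maximum or an invariant domain.
\item A bounded number of cut-off contractions, applied in succession, deform all points near a given point $z$ to one point, Lipschitz in $z$. This gives both the maps and the homotopies.
\end{enumerate}

Several ingredients are borrowed. The collar in (1) is Wong's \cite{Wong}, and the two-point bound on fibers used there was found in \cite{YZ0}. The concave function in (2), with its packing argument, is a variant of Perelman's \cite{Per}; see also \cite{Kap,LN}. Treating a cover one color at a time, as in (3), is a standard device; see for instance \cite[Section 3]{Leb}. As far as we know, the iteration in (2) and the use of (3) in place of polyhedra are new in this problem. We prove all three steps in full, using only the general facts listed in Section \ref{sec:prelim}.

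\begin{rem}
Steps (2) and (3) also prove the stability inequality of \cite[Theorem 1.1]{FMY} for Alexandrov spaces. They do not produce contractible domains, and we do not reprove the local structure theorems of \cite{YZ2}.
\end{rem}

Steps (1), (2) and (3) occupy Sections \ref{sec:limit}, \ref{sec:contract} and \ref{sec:stability} respectively.

\section{Preliminaries}\label{sec:prelim}

\head{Notations and conventions.}
Distances are written $|x,y|$, and $B(p,r)$ is a closed ball. A set is \emph{$r$-separated} if its distinct points are at distance $\ge r$. Geodesics are minimal and have unit speed. A function $f$ is \emph{$\mu$-concave} along a geodesic $\gamma$ if $(f\circ\gamma)''\le\mu$ as distributions. It is $\mu$-concave on a set if this holds for all geodesics in that set.

A map is an \emph{$\e$-approximation} if it changes distances by less than $\e$ and has $\e$-dense image. We define $d_{GH}$ through metrics on the disjoint union. Defining it through approximations, as in \cite{YZ2}, changes it by a bounded factor, which only affects the value of $C$.

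\head{Alexandrov spaces.}
Let $\ca A(k,\kappa,D,v)$, $k\ge1$, be the family of compact $k$-dimensional Alexandrov spaces with curvature $\ge\kappa$, diameter $\le D$ and $\ca H^k\ge v$. For a member $Y$ and $x,z\in Y$, set
\[
u_z:=\tfrac12|z,\cdot\,|^2,\qquad \log_xz:=|x,z|\uparrow_x^z\ \in T_xY,
\]
where $\uparrow_x^z$ is the direction of a chosen geodesic from $x$ to $z$. The Toponogov and Bishop--Gromov comparison theorems (see \cite{BGP,BBI,AKP}) give a constant $\Lambda=\Lambda(k,\kappa,D)\ge1$ such that:
\begin{itemize}
\item[(A1)] $u_z$ is $\Lambda$-Lipschitz and $\Lambda$-concave on $Y$;
\item[(A2)] $|z,z'|\le\Lambda\,|\log_xz,\log_xz'|$;
\item[(A3)] $\ca H^k(B(x,r))\le\Lambda r^k$, and an $r$-separated subset of an $R$-ball has at most $\Lambda(1+4R/r)^k$ points.
\end{itemize}
In a $k$-dimensional space of curvature $\ge0$, the last bound holds with $\Lambda=1$. We also use the following facts from the same sources. Every nonempty open subset of $Y$ has topological dimension $k$. The angles between three geodesics issuing from a point add up to at most $2\pi$. At an interior point $x$ of a geodesic, $T_xY=\R\times K$, where $\R$ is tangent to the geodesic and $K$ is a $(k-1)$-dimensional cone of curvature $\ge0$.

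\head{Gradient flows.}
Let $f:Y\to\R$ be Lipschitz and $\mu$-concave for some $\mu\in\R$. Then $f$ has a gradient flow $\Phi_t:Y\to Y$, $t\ge0$, whose speed $|\nabla f|$ is at most the local Lipschitz constant of $f$; see \cite{AKP} and \cite[Section 2]{Pet}. Suppose that for each $t\in[0,T]$, the function $f$ is $(-\alpha)$-concave along a geodesic from $x_t=\Phi_t(x)$ to $y_t=\Phi_t(y)$. Then
\begin{equation}\label{eq:flow}
|x_t,y_t|\le e^{-\alpha t}|x,y|\qquad(0\le t\le T).
\end{equation}
This is the usual distance estimate: by the first variation inequality and $\langle\nabla f,\xi\rangle\ge df(\xi)$, the upper right derivative of $|x_t,y_t|$ is at most $-df(\uparrow_{x_t}^{y_t})-df(\uparrow_{y_t}^{x_t})\le-\alpha|x_t,y_t|$.

\head{Gluing.}
Take two compact Riemannian manifolds of sectional curvature $\ge\kappa$ and glue them by an isometry of their boundaries. If the sum of the two second fundamental forms is nonnegative, the result is an Alexandrov space of curvature $\ge\kappa$. This is Kosovski\u{\i}'s theorem \cite{Kos}.

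\head{Dimension and measure.}
Let $X,X'$ be compact metric spaces. If there is a continuous map $X\to X'$ with finite fibers, then $\dim X\le\dim X'$. Also $\dim(X\times[0,1])\le\dim X+1$. See \cite[Theorems VI.7 and III.4]{HW}. For a $1$-Lipschitz function $h:X\to\R$ we have Eilenberg's inequality \cite[2.10.25]{Fed}:
\begin{equation}\label{eq:coarea}
\int^*_{\R}\ca H^m(h^{-1}(s))\,ds\le c_m\,\ca H^{m+1}(X).
\end{equation}

\section{Limit spaces as retracts}\label{sec:limit}

Put $\ell:=e^{\lambda/2}$. A constant is called \emph{uniform} if it depends only on $n,\kappa,\nu,\lambda,d,m,v$.

\begin{prop}\label{prop:retract}
There are uniform constants $\kappa'$ and $v'>0$ with the following property. For each $N\in\ol{\ca M}(m,v)$ there are a space $Y\in\ca A(k,\kappa',2d+2,v')$ with $k\in\{m,m+1\}$, a $1$-Lipschitz map $\iota:N\to Y$, and an $\ell$-Lipschitz map $\pi:Y\to N$, such that $\pi\circ\iota=\id_N$.
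\end{prop}

\begin{proof}
{\bf Step 1. Construction.}
Let $\phi(s):=e^{\lambda s(s-2)/2}$ on $[0,2]$. Then $\ell^{-1}\le\phi\le1$, $\phi(0)=\phi(2)=1$ and $\phi'(2)=-\phi'(0)=\lambda$. For $M\in\ca M$, give the cylinder $[0,2]\times\pa M$ the metric $ds^2+\phi(s)^2g_{\pa M}$. Its sectional curvatures are convex combinations of $-\phi''/\phi$ and $(K_{\pa M}-\phi'^2)/\phi^2$, and both ends have second fundamental form $\lambda g_{\pa M}$. Attach a copy of $M$ to each end. By Kosovski\u{\i}'s theorem, the resulting space $W$ has curvature $\ge\kappa'=\kappa'(\kappa,\nu,\lambda)$. Its diameter is at most $2d+2$.

There are three natural maps. The inclusion $\iota:M\to W$ of the copy at $s=0$ is $1$-Lipschitz. The map $\pi:W\to M$ which is the identity on each copy and sends $(s,b)$ to $b$ is $\ell$-Lipschitz. The height $h:W\to[0,2]$, equal to $s$ on the cylinder and constant on each copy, is $1$-Lipschitz.

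Now let $M_i\to N$ with $M_i\in\ca M$. Along a subsequence, the spaces $W_i$ converge to an Alexandrov space $Y$, of dimension $k$ say, and the three maps converge to
\[
\iota:N\to Y,\qquad \pi:Y\to N,\qquad h:Y\to[0,2]
\]
with the same Lipschitz bounds and with $\pi\circ\iota=\id_N$. In particular $m\le k$.

In $W_i$ we have $|y,\iota\pi(y)|\le h(y)$ whenever $h(y)<2$. Hence in $Y$, if $h(y)=0$ then $y=\iota\pi(y)$. If $0<h(y)<2$, then $y=\lim\,(h(y),b_i)$ with $b_i\in\pa M_i$. In this case the segments $s\mapsto(s,b_i)$ subconverge to a geodesic $\gamma:[0,2]\to Y$ through $y$ with
\begin{equation}\label{eq:vertical}
\gamma(0)=\iota\pi(y),\qquad \pi(\gamma(s))=\pi(y),\qquad h(\gamma(s))=s .
\end{equation}

\smallskip\noindent
{\bf Step 2. Dimension.}
We claim that $(\pi,h):\{h\le1\}\to N\times[0,1]$ is at most two-to-one. Suppose that three distinct points $y^1,y^2,y^3$ lie in one fiber. Their common height is positive. Choose $b_i^\alpha$ and $\gamma^\alpha$ for $y^\alpha$ as above, along a common subsequence. Fix $0<s\le1$ with $2\ell s<|y^\alpha,y^\beta|$ for all $\alpha\ne\beta$. Since $\phi\le1$, for large $i$ every curve in $\pa M_i$ from $b_i^\alpha$ to $b_i^\beta$ is longer than $2\ell s$.

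Consider a curve in $W_i$ from $(s,b_i^\alpha)$ to $(s,b_i^\beta)$. If it stays in the cylinder, it is longer than $2s$, because $\phi\ge\ell^{-1}$. Otherwise it reaches height $0$ or $2$, and its length is again at least $2s$. Therefore $|\gamma^\alpha(s),\gamma^\beta(s)|\ge2s$. The three geodesics start at the same point, so any two of them make a straight angle there. This is impossible, and the claim is proved.

The compact set $\{h\le1\}$ has nonempty interior, so it has dimension $k$. By the claim, $k\le\dim(N\times[0,1])\le m+1$.

\smallskip\noindent
{\bf Step 3. Volume.}
If $k=m$, then $\ca H^k(Y)\ge\ell^{-m}v$ since $\pi$ is onto.

If $k=m+1$, then $\iota(N)=h^{-1}(0)$ has empty interior. So each of its points is a limit of points $y$ with $0<h(y)<2$. By \eqref{eq:vertical}, for each $s\in[0,2]$ the compact set $\pi(h^{-1}(s))$ is dense in $N$, hence equal to $N$. Thus $\ca H^m(h^{-1}(s))\ge\ell^{-m}v$, and \eqref{eq:coarea} gives $\ca H^k(Y)\ge2\ell^{-m}v/c_m$.
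\end{proof}

\section{Local contractibility}\label{sec:contract}

Fix $Y\in\ca A(k,\kappa,D,v)$. The constants $a,I,c,T$ below depend only on $k,\kappa,D,v$. The volume bound enters only through the first lemma.

\begin{lem}\label{lem:net}
There are constants $a,I>0$ and a set $S\subset Y$ of at most $I$ points such that, along every geodesic $\gamma$,
\[
\sum_{z\in S}\bigl((u_z\circ\gamma)'\bigr)^2\ge a^2\quad\text{almost everywhere.}
\]
\end{lem}

\begin{proof}
Choose $\sigma>0$ so small that
\begin{equation}\label{eq:sigma}
v/(\Lambda\sigma^k)>(1+8\Lambda D/\sigma)^{k-1},
\end{equation}
and put $a:=\sigma/(4\Lambda)$. Let $S$ be a maximal $\sigma$-separated subset of $Y$. By (A3),
\[
v/(\Lambda\sigma^k)\le\#S\le I:=\Lambda(1+4D/\sigma)^k .
\]

Let $x=\gamma(t)$ be an interior point at which all $u_z\circ\gamma$, $z\in S$, are differentiable. Write $\log_xz=(\xi_z,w_z)\in\R\times K$. The first variation inequality, applied in both directions along $\gamma$, gives $(u_z\circ\gamma)'(t)=-\xi_z$. Suppose that $|\xi_z|\le a$ for all $z\in S$. Then for distinct $z,z'\in S$, (A2) gives
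\[
|w_z,w_{z'}|\ge\sigma/\Lambda-2a=2a .
\]
The points $w_z$ lie in a $D$-ball of $K$, which has dimension $k-1$ and curvature $\ge0$. Hence $\#S\le(1+2D/a)^{k-1}$, contrary to \eqref{eq:sigma}.
\end{proof}

\begin{lem}\label{lem:shrink}
There is a constant $c>0$ such that for all $p\in Y$ and $0<r\le c$ there is a $1$-Lipschitz map $\Phi:B(p,r)\times[0,r]\to Y$ with
\[
\Phi(x,0)=x,\qquad |\Phi(x,r),\Phi(y,r)|\le e^{-c}|x,y| .
\]
\end{lem}

\begin{proof}
Put $A:=8\Lambda^2I$ and $c:=a^2/(2A)$. Define
\[
b_z:=\max\{0,\ u_z(p)+4\Lambda r-u_z\},\qquad f:=-\frac1{2Ar}\sum_{z\in S}b_z^2 .
\]
Along any geodesic, $b_z$ is Lipschitz and $u_z'$ has bounded variation. So $f'=(Ar)^{-1}\sum b_zu_z'$ and, as measures,
\begin{equation}\label{eq:hess}
f''=\frac1{Ar}\sum_{z\in S}\bigl(b_zu_z''+b_z'u_z'\bigr).
\end{equation}
Since $u_z''\le\Lambda$, $b_z\ge0$ and $b_z'u_z'\le0$, the Lipschitz function $f$ is $\mu$-concave on $Y$ for some $\mu$. Let $\Phi$ be its gradient flow.

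On $B(p,4r)$, (A1) gives $b_z=u_z(p)+4\Lambda r-u_z\in[0,8\Lambda r]$. Thus $f$ is $1$-Lipschitz on this ball. Along geodesics in it we have $b_z'=-u_z'$, so \eqref{eq:hess} and Lemma \ref{lem:net} yield
\[
f''\le\frac{Ar-a^2}{Ar}\le-\frac cr .
\]
Consequently a flow line starting in $B(p,r)$ has speed $\le1$ and stays in $B(p,2r)$ up to time $r$. Any geodesic between two points of $B(p,2r)$ lies in $B(p,4r)$. Hence \eqref{eq:flow} applies with $\alpha=c/r$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:contract}
Let $T:=(1-e^{-c})^{-1}$. For all $p\in Y$ and $0<r\le c$ there is a $1$-Lipschitz map $H:B(p,r)\times[0,Tr]\to Y$ such that $H(x,0)=x$ and $H(\,\cdot\,,Tr)$ is constant.
\end{thm}

\begin{proof}
Set $p_0:=p$ and $r_j:=e^{-cj}r$. Inductively, let $\Phi^j$ be the map of Lemma \ref{lem:shrink} for $B(p_j,r_j)$, and put $p_{j+1}:=\Phi^j(p_j,r_j)$. Then $\Phi^j(\,\cdot\,,r_j)$ sends $B(p_j,r_j)$ into $B(p_{j+1},r_{j+1})$. So we may run $\Phi^0,\Phi^1,\dots$ one after another, and the total time is $\sum r_j=Tr$. The resulting map on $B(p,r)\times[0,Tr)$ is $1$-Lipschitz in each variable, hence $1$-Lipschitz. As $Y$ is complete, it extends to time $Tr$. After $j$ stages the image has diameter $\le2r_j$, so the final map is constant.
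\end{proof}

We record what this gives for the limit spaces.

\begin{defn}\label{defn:star}
Let $L\ge1$ be an integer. A compact metric space $X$ satisfies $(*)_L$ if for all $p\in X$ and $0<r\le1/L$:
\begin{enumerate}
\item an $r$-separated subset of $B(p,6r)$ has at most $L$ points;
\item there is a map $H:B(p,r)\times[0,1]\to X$ such that $H(x,0)=x$, $H(\,\cdot\,,1)$ is constant, and
\[
|H(x,s),H(y,t)|\le L\bigl(|x,y|+r|s-t|\bigr).
\]
\end{enumerate}
\end{defn}

\begin{cor}\label{cor:star}
Every $N\in\ol{\ca M}(m,v)$ satisfies $(*)_L$ with a uniform $L$.
\end{cor}

\begin{proof}
Take $Y,\iota,\pi$ from Proposition \ref{prop:retract}, and let $\Lambda,c,T$ be the constants for $Y$. Choose an integer $L\ge\max\{\Lambda(1+24\ell)^k,\ \ell T,\ 1/c\}$. The map $\iota$ takes an $r$-separated subset of $B(p,6r)$ to an $(r/\ell)$-separated subset of $B(\iota(p),6r)$, so (1) follows from (A3). For (2), use $(x,t)\mapsto\pi(H(\iota(x),Trt))$, where $H$ is the contraction of $B(\iota(p),r)$ from Theorem \ref{thm:contract}.
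\end{proof}

\section{Lipschitz homotopy stability}\label{sec:stability}

The rest of the argument uses nothing but $(*)_L$.

\begin{prop}\label{prop:crush}
For each $L$ there is $C_1>1$ with the following property. Let $X$ satisfy $(*)_L$, let $0<\e\le1/C_1$, and let $Z\supset X$ be a metric space each of whose points is within $\e$ of $X$. Put
\[
E:=\{(z,x)\in Z\times X\mid |z,x|\le2\e\}.
\]
Then there are maps $P:Z\to X$ and $G:E\times[0,1]\to X$ such that
\begin{enumerate}
\item $G(z,x,0)=x$ and $G(z,x,1)=P(z)$;
\item $|G(z,x,t),G(z',x',t')|\le C_1\bigl(|z,z'|+|x,x'|+\e|t-t'|\bigr)$;
\item $P$ is $C_1$-Lipschitz and $|z,P(z)|\le C_1\e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be a maximal $\e$-separated subset of $X$. Each $q\in Q$ has at most $L-1$ other points of $Q$ within distance $6\e$. Coloring greedily, we partition $Q$ into $Q_1,\dots,Q_L$ so that for each $j$ the balls $B_q:=B(q,3\e)\subset Z$, $q\in Q_j$, are disjoint. Let $\chi_q:Z\to[0,1]$ be a $(1/\e)$-Lipschitz function equal to $1$ on $B(q,2\e)$ and to $0$ outside $B_q$. Set
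\[
r_j:=5(L+1)^{j-1}\e=5\e+L(r_1+\dots+r_{j-1}).
\]
If $C_1$ is large, then $r_L\le1/L$. For $q\in Q_j$, let $H_q$ be the contraction of $B(q,r_j)\subset X$ given by $(*)_L$.

For $w=(z,x,t)\in E\times[0,1]$, define $G_0(w):=x$ and
\[
G_j(w):=
\begin{cases}
H_q\bigl(G_{j-1}(w),\,t\chi_q(z)\bigr)&\text{if $z\in B_q$ with $q\in Q_j$},\\
G_{j-1}(w)&\text{if there is no such $q$}.
\end{cases}
\]
In the first case we have
\begin{equation}\label{eq:move}
|G_j(w),G_{j-1}(w)|\le Lr_j\chi_q(z).
\end{equation}
By induction, $|G_{j-1}(w),x|\le r_j-5\e$. Also $|x,q|\le5\e$ when $z\in B_q$. So $G_{j-1}(w)\in B(q,r_j)$, and the definition makes sense. Put $G:=G_L$.

(1) Clearly $G(z,x,0)=x$. Every $z\in Z$ is within $2\e$ of some $q\in Q$, say $q\in Q_j$. Then $\chi_q(z)=1$, so $G_j(z,x,1)$ is the point to which $H_q$ contracts, whatever $x$ is. The later steps depend on $x$ only through $G_j$. Thus $P(z):=G(z,x,1)$ does not depend on $x$.

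(2) For $w=(z,x,t)$ and $w'=(z',x',t')$ put $\Delta_j:=|G_j(w),G_j(w')|$. We claim that
\begin{equation}\label{eq:rec}
\Delta_j\le L\Delta_{j-1}+2Lr_j\bigl(|z,z'|/\e+|t-t'|\bigr).
\end{equation}
If $z$ and $z'$ lie in the same $B_q$ with $q\in Q_j$, this follows from the Lipschitz bound for $H_q$. Suppose they do not. If $z\in B_q$ with $q\in Q_j$, then $\chi_q(z')=0$, and so $\chi_q(z)\le|z,z'|/\e$. By \eqref{eq:move}, we therefore always have $|G_j(w),G_{j-1}(w)|\le Lr_j|z,z'|/\e$. The same holds for $w'$, which proves \eqref{eq:rec}. Since $\Delta_0=|x,x'|$ and $r_j/\e\le5(L+1)^{L-1}$, applying \eqref{eq:rec} $L$ times gives (2), with a constant $C_0$ depending only on $L$.

(3) Given $z,z'\in Z$, choose $x\in X$ with $|z,x|\le\e$. If $|z,z'|\le\e$, put $x':=x$. Otherwise choose $x'\in X$ with $|z',x'|\le\e$. In both cases $(z',x')\in E$ and $|x,x'|\le3|z,z'|$. By (1) and (2),
\[
|P(z),P(z')|\le4C_0|z,z'|,\qquad |z,P(z)|\le|z,x|+C_0\e\le(1+C_0)\e .
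\]
So any sufficiently large $C_1=C_1(L)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L$ from Corollary \ref{cor:star} and $C_1$ from Proposition \ref{prop:crush}, and put $C:=7C_1^3$. Suppose that $0<d_{GH}(N,N')<C^{-1}$. Set
\[
\delta:=2\,d_{GH}(N,N'),\qquad \e:=3C_1\delta ,
\]
so that $\delta<\e<1/C_1$.

Choose a metric on $Z=N\sqcup N'$ extending the given ones, in which $N$ and $N'$ are at Hausdorff distance $<\delta$. Apply Proposition \ref{prop:crush} at scale $\delta$ to $N'\subset Z$ and to $N\subset Z$. Restricting the two maps $P$, we get $C_1$-Lipschitz maps $f:N\to N'$ and $g:N'\to N$ that move points by at most $C_1\delta$. Hence $f$ and $g$ change distances by at most $2C_1\delta<\e$, while $g\circ f$ and $f\circ g$ move points by at most $2C_1\delta<\e$. In particular $f$ and $g$ are $\e$-approximations.

Next apply Proposition \ref{prop:crush} at scale $\e$ with $Z=X=N$. For $x\in N$, both $(x,g(f(x)))$ and $(x,x)$ belong to $E$. Define $F:N\times[0,\e]\to N$ by
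\[
F(x,t):=
\begin{cases}
G\bigl(x,\,g(f(x)),\,2t/\e\bigr)&0\le t\le\e/2,\\
G\bigl(x,\,x,\,2-2t/\e\bigr)&\e/2\le t\le\e .
\end{cases}
\]
At $t=\e/2$ both expressions equal $P(x)$. The map $F$ is $C_1(1+C_1^2)$-Lipschitz in $x$ and $2C_1$-Lipschitz in $t$. It is therefore a $C$-Lipschitz homotopy from $g\circ f$ to $\id_N$. The same construction on $N'$ joins $f\circ g$ to $\id_{N'}$. We conclude that
\[
\dLH(N,N')\le\e=6C_1\,d_{GH}(N,N')<C\,d_{GH}(N,N').\qedhere
\]
\end{proof}

\end{document}
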